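\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{A short proof of positive recurrence for weakly reversible
reaction networks with a single linkage class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson, Cappelletti and Kim showed that a stochastic mass action system is positive recurrent if its network is weakly reversible, has a single linkage class, is binary, and has a multiple of each species among its complexes. Their proof, like the recent proofs for all weakly reversible networks, rests on drift estimates for a Lyapunov function. We give a short proof that needs no such estimate and does not use the binary assumption. We truncate the chain to finitely many translates of the reaction graph and test the stationarity equation against the function $\ln(x!\,\pi(x))$, where $\pi$ is the stationary measure itself. An elementary inequality for strongly connected graphs then shows that a stationary measure survives when the truncation is removed.
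\end{abstract}

\section{Introduction}

A reaction network records the ways in which the members of several populations, called \emph{species}, turn into one another. In the network
\begin{equation}\label{eq:intro}
2A\longrightarrow A+B\longrightarrow B\longrightarrow 2A,
\end{equation}
for instance, the last reaction replaces one molecule of $B$ by two of $A$. The vertices $2A$, $A+B$ and $B$ are the \emph{complexes}. When molecules are few, their counts are modeled by a continuous time Markov chain. Since the rate constants are seldom known, one would like to decide from the graph alone whether this chain is positive recurrent.

The positive recurrence conjecture, stated in \cite{AK}, says that it is whenever the network is \emph{weakly reversible}, meaning that each connected component (or \emph{linkage class}) of the graph is strongly connected. The complex balanced case follows from \cite{ACrK,ACKK}. Anderson, Cappelletti and Kim \cite[Theorem 4.1]{ACK} proved the conjecture for networks with one linkage class such that (i) no complex has more than two molecules and (ii) each species has a positive multiple that is a complex. Network \eqref{eq:intro} is of this kind. Their proof sorts the complexes into two kinds of tiers along sequences of states, extends the tiers to sequences of reactions, and applies the Foster--Lyapunov criterion to the chain observed after a fixed number of jumps.

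More is now known. Kriebel has proposed a proof without (ii), as reported in \cite[Section 1]{CC}, and networks with two species are treated in \cite{AACLM}. In November 2026, proofs of the whole conjecture were posted by Cappelletti and Cuniberti \cite{CC} and by Peng, Deng, Zou and Li \cite{PDZL}. Both construct a potential for each direction at infinity by optimizing over paths of reactions, control the competition between fast and slow reactions, and combine finitely many potentials by an affine approximation argument.

Here we give a much shorter proof of the theorem of \cite{ACK}. It makes no use of (i), so we state Theorem~\ref{thm:main} without that assumption. This statement is covered by \cite{CC,PDZL}, and our contribution is the method. We use no Foster--Lyapunov function and no tier partitions, and we never estimate the probability of a sequence of reactions. Their place is taken by one exact identity for the stationary measure of a finite truncation (Lemma~\ref{lem:identity}). The only results used without proof are textbook facts about Markov chains.

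Several ingredients come from earlier work. Translates of the reaction graph explain why communicating classes are closed \cite{PCK}, and they are used throughout \cite{CC,PDZL}. Truncation to such translates, called copies, was studied by Cappelletti and Joshi \cite{CJ} for complex balanced systems. Lemma~\ref{lem:identity} is a form of the stationary entropy balance for master equations \cite{Sch}, taken relative to the Poisson weights $1/x!$ of \cite{ACrK}. Lemma~\ref{lem:graph} restates an inequality of Boros and Hofbauer \cite[Lemma 5.2]{BH}, which goes back to \cite{DFJN,Boros}. They apply it to the monomials of the deterministic model, whereas we apply it to stationary probability fluxes. Finally, to our recollection Kriebel's argument uses the log-factorial of the molecules left unused by a reaction as a potential along trajectories; we have not consulted that manuscript. The same factorial defines our truncation.

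Sections~\ref{sec:notation} and~\ref{sec:model} fix the notation and the model, and Section~\ref{sec:main} states the result. Section~\ref{sec:copies} describes the truncation. In Section~\ref{sec:recurrence} we prove a criterion for positive recurrence and then check it for the networks in question.

\section{Notation}\label{sec:notation}

Inequalities between vectors hold coordinate by coordinate. For $x\in\Z^d_{\ge0}$ we put $x!=\prod_i x_i!$ and $|x|=\sum_i x_i$. Note that $0\le z\le x$ implies $z!\le x!$, and that for each $N<\infty$ only finitely many $z$ satisfy $z!\le N$. For a finite set $\cC\subset\Z^d$, we write $|\cC|$ for its cardinality and $z+\cC$ for $\{z+y:y\in\cC\}$.

\section{Reaction networks and their Markov chains}\label{sec:model}

\subsection{Reaction networks}

\begin{defn}
A \emph{reaction network} $(\cS,\cC,\cR)$ consists of species $\cS=\{S_1,\dots,S_d\}$, a finite set of complexes $\cC\subset\Z^d_{\ge0}$, and a nonempty set $\cR$ of reactions $y\to y'$, which are ordered pairs of distinct complexes. We identify a complex $y$ with $\sum_i y_iS_i$. The network is \emph{binary} if $|y|\le2$ for every $y\in\cC$. It is \emph{weakly reversible with a single linkage class} if the directed graph $(\cC,\cR)$ is strongly connected.
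\end{defn}

\subsection{Stochastic model}

A \emph{mass action system} $(\cS,\cC,\cR,\kappa)$ is a network with a rate constant $\kappa_{y\to y'}>0$ for each reaction. In the associated (minimal) Markov chain $X$ on $\Z^d_{\ge0}$, the reaction $y\to y'$ moves the state from $x$ to $x-y+y'$ at rate $\kappa_{y\to y'}\lambda_y(x)$, where
\begin{equation}\label{eq:rate}
\lambda_y(x)=\frac{x!}{(x-y)!}\quad\text{if }x\ge y,
\qquad \lambda_y(x)=0\quad\text{otherwise}.
\end{equation}
Each $\lambda_y$ is integer valued and nondecreasing in every coordinate. Let $q(x,x')$ be the total rate from $x$ to $x'\neq x$, and let $\overline\lambda(x)$ be the total rate out of $x$. We also set
\[
\Lambda(x)=\max_{y\in\cC}\lambda_y(x)
\qquad\text{and}\qquad
\overline\kappa=\sum_{y\to y'\in\cR}\kappa_{y\to y'},
\]
so that $\overline\lambda\le\overline\kappa\Lambda$.

We denote the initial state by $x_0$ and the set of states reachable from it by $\Gamma$. Positive recurrence of $X$ refers to the chain on $\Gamma$. As in \cite{ACK}, a chain started at an absorbing state counts as positive recurrent.

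\subsection{Stationary measures}

We will recognize positive recurrence by the following standard test.

\begin{lem}\label{lem:standard}
Suppose that $x_0$ is not absorbing and that $X$ is irreducible on $\Gamma$. Let $\pi\colon\Gamma\to\R_{\ge0}$ be a nonzero solution of
\begin{equation}\label{eq:balance}
\pi(x)\overline\lambda(x)=\sum_{x'\in\Gamma\setminus\{x\}}\pi(x')\,q(x',x),
\qquad x\in\Gamma,
\end{equation}
such that both $\pi$ and $\pi\overline\lambda$ are summable. Then $X$ is non-explosive and positive recurrent.
\end{lem}

\begin{proof}
By \eqref{eq:balance}, $\pi\overline\lambda$ is a finite nonzero invariant measure of the jump chain. The jump chain is therefore recurrent \cite[Theorem 1.7.7]{Norris}, so $X$ does not explode \cite[Theorem 2.7.1]{Norris}. An irreducible non-explosive chain for which \eqref{eq:balance} has a probability solution is positive recurrent \cite[Theorem 3.5.3]{Norris}.
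\end{proof}

\section{Main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $(\cS,\cC,\cR,\kappa)$ be a mass action system that is weakly reversible with a single linkage class. Suppose that for each species $S_i$ there is an integer $k_i\ge1$ with $k_iS_i\in\cC$. Then, for every initial state, $X$ is non-explosive and positive recurrent.
\end{thm}

Theorem 4.1 of \cite{ACK} is the case of a binary network, where each $k_i$ is $1$ or $2$. The next example shows the difficulty met in that paper and how we avoid it.

\begin{example}
For the cycle
\[
A\longrightarrow A+B\longrightarrow A+C\longrightarrow C\longrightarrow 2B\longrightarrow A,
\]
it is shown in \cite[Example 4.1]{ACK} that the drift of the usual entropy function at $(n+1,1,0)$ tends to $+\infty$. No reaction that lowers the count of $A$ can fire at that state. Now write the state as $z+y$ with $z=(n,0,0)$ and $y=A+B$, and look at all five states of $z+\cC$:
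\[
(n+1,0,0),\quad (n+1,1,0),\quad (n+1,0,1),\quad (n,0,1),\quad (n,2,0).
\]
The chain can run through the whole cycle on these states. The corresponding values of $\lambda_y(z+y)$ are $n+1$, $n+1$, $n+1$, $1$ and $2$. At the fourth state $\Lambda=n$, so the reaction that continues the cycle there is far slower than the fastest one available.\hfill$\triangle$
\end{example}

The proof plays two facts against each other. Stationarity forces the probability fluxes out of the different complexes of $z+\cC$ to be comparable, on average over $z$. But when $z$ is large, one of these fluxes is a negligible part of the flux through its state, as in the example. A fixed fraction of the total flux must therefore stay in a bounded region.

\section{Copies}\label{sec:copies}

Throughout this section the graph $(\cC,\cR)$ is strongly connected and $x_0$ is not absorbing.

\subsection{Definitions}

\begin{defn}
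For $z\in\Z^d_{\ge0}$, the \emph{copy at $z$} is the set of states $z+\cC$ together with one jump $z+y\to z+y'$, of rate $\kappa_{y\to y'}\lambda_y(z+y)>0$, for each $y\to y'\in\cR$.
\end{defn}

The firing of $y\to y'$ at a state $x\ge y$ belongs to exactly one copy, the one at $x-y$. We truncate $X$ by discarding whole copies.

\begin{defn}
Let $x_0!\le N\le\infty$. The copy at $z$ is \emph{retained} if $z!\le N$. Let $X^N$ be the chain that makes only the jumps of retained copies, at their original rates. Let $\Gamma_N\subset\Gamma$ be the set of states that $X^N$ can reach from $x_0$, and let $Z_N$ be the set of $z$ whose copy is retained and meets $\Gamma_N$.
\end{defn}

In particular $X^\infty=X$ and $\Gamma_\infty=\Gamma$.

\subsection{The truncated chain}

We truncate according to $z!$ because every state of $\Gamma_N$ then keeps a complex with the largest value of $\lambda_y$. This is part (ii) of the next lemma.

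\begin{lem}\label{lem:copies}
Let $x_0!\le N\le\infty$.
\begin{enumerate}[label=(\roman*)]
\item $X^N$ is irreducible on $\Gamma_N$, and $\Gamma_N=\bigcup_{z\in Z_N}(z+\cC)$. In particular, $\Gamma_N$ is finite if $N$ is.
\item Each $x\in\Gamma_N$ can be written as $z+y$ with $z\in Z_N$, $y\in\cC$ and $\lambda_y(x)=\Lambda(x)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Each copy is strongly connected. So every jump of $X^N$ can be undone within its own copy, which gives irreducibility, and a retained copy that meets $\Gamma_N$ is contained in $\Gamma_N$. The state $x_0$ lies in a retained copy because it is not absorbing and $x_0!\le N$. Every other state of $\Gamma_N$ does too, being the endpoint of a retained jump. This proves (i).

By \eqref{eq:rate}, a complex $y$ that maximizes $\lambda_y(x)$ minimizes $(x-y)!$ among the complexes $y\le x$. Since some copy containing $x$ is retained, so is the copy at $x-y$. This proves (ii).
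\end{proof}

\section{Copies and positive recurrence}\label{sec:recurrence}

We will deduce Theorem~\ref{thm:main} from the following criterion.

\begin{thm}\label{thm:criterion}
Let $(\cS,\cC,\cR,\kappa)$ be weakly reversible with a single linkage class. Suppose that for each $\eps>0$ the set
\[
F_\eps=\bigl\{z\in\Z^d_{\ge0}\ :\ z+\cC\subset\Gamma
\ \text{ and }\ \lambda_y(z+y)\ge\eps\Lambda(z+y)\text{ for all }y\in\cC\bigr\}
\]
is finite. Then $X$ is non-explosive and positive recurrent.
\end{thm}

The proof uses an identity and an inequality for the function
\[
H(a)=\sum_{y\to y'\in\cR}\kappa_{y\to y'}\,a_y\ln\frac{a_y}{a_{y'}},
\qquad a\in\R^{\cC}_{>0}.
\]

\begin{lem}\label{lem:identity}
In the setting of Section~\ref{sec:copies}, let $N$ be finite and let $\pi_N>0$ be a stationary measure of $X^N$ on $\Gamma_N$. For $z\in Z_N$ and $y\in\cC$, put $a_y(z)=\pi_N(z+y)\lambda_y(z+y)$. Then
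\[
\sum_{z\in Z_N}H(a(z))=0.
\]
\end{lem}

\begin{proof}
Let $g(x)=\ln(x!\,\pi_N(x))$. By \eqref{eq:rate}, $\ln a_y(z)=g(z+y)-\ln z!$, and the last term does not depend on $y$. Hence, with $\mathcal A_N$ the generator of $X^N$,
\[
\sum_{z\in Z_N}H(a(z))
=\sum_{z\in Z_N}\sum_{y\to y'\in\cR}\kappa_{y\to y'}\,a_y(z)\bigl(g(z+y)-g(z+y')\bigr)
=-\sum_{x\in\Gamma_N}\pi_N(x)\,\mathcal A_Ng(x).
\]
The right side vanishes because $\pi_N$ is stationary and $\Gamma_N$ is finite.
\end{proof}

The inequality is a homogeneous form of \cite[Lemma 5.2]{BH}. We include a proof.

\begin{lem}\label{lem:graph}
If $(\cC,\cR)$ is strongly connected, there is a constant $K>0$ such that
\[
\sum_{y\in\cC}a_y\le K\min_{y\in\cC}a_y+H(a)
\qquad\text{for all }a\in\R^{\cC}_{>0}.
\]
\end{lem}

\begin{proof}
Both sides are homogeneous of degree one, so assume $\sum_ya_y=1$. We may also assume $H(a)\le1$, since otherwise any $K$ will do. As $t\ln t\ge-1$,
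\[
1\ge H(a)\ge-\overline\kappa+\sum_{y\to y'\in\cR}\kappa_{y\to y'}\,a_y\ln\frac1{a_{y'}}.
\]
The terms of the last sum are nonnegative, so $H(a)\ge-\overline\kappa$ and each term is at most $1+\overline\kappa$. With $c=(1+\overline\kappa)/\min_{\cR}\kappa_{y\to y'}$, this gives
\[
a_{y'}\ge e^{-c/a_y}\qquad\text{for every }y\to y'\in\cR.
\]
Some complex has $a_y\ge1/|\cC|$, and every complex can be reached from it in fewer than $|\cC|$ reactions. Iterating the positive increasing function $t\mapsto e^{-c/t}$ along these paths gives $\min_ya_y\ge\delta$, where $\delta>0$ depends only on $c$ and $|\cC|$. Take $K=(1+\overline\kappa)/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may assume that $x_0$ is not absorbing. For each integer $N\ge x_0!$, the finite irreducible chain $X^N$ has a positive stationary measure $\pi_N$ on $\Gamma_N$. Extend it by zero to $\Gamma$ and scale it so that
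\begin{equation}\label{eq:normalization}
\sum_{x\in\Gamma}\pi_N(x)\Lambda(x)=1.
\end{equation}
By Lemma~\ref{lem:copies}(ii), the term of this sum at $x\in\Gamma_N$ equals $a_y(z)$ for some $z\in Z_N$ and $y\in\cC$ with $z+y=x$. This gives the first inequality in
\begin{equation}\label{eq:key}
1\le\sum_{z\in Z_N}\sum_{y\in\cC}a_y(z)\le K\sum_{z\in Z_N}\min_{y\in\cC}a_y(z).
\end{equation}
For the second, apply Lemma~\ref{lem:graph} to each $a(z)$, sum over $z$, and use Lemma~\ref{lem:identity}.

Take $\eps=1/(2K|\cC|)$, which does not depend on $N$. If $z\in Z_N\setminus F_\eps$, then $a_y(z)\le\eps\,\pi_N(z+y)\Lambda(z+y)$ for some $y$. So by \eqref{eq:normalization},
\[
\sum_{z\in Z_N\setminus F_\eps}\min_{y\in\cC}a_y(z)
\le\eps\sum_{y\in\cC}\sum_{z\in Z_N}\pi_N(z+y)\Lambda(z+y)
\le\eps|\cC|=\frac1{2K}.
\]
Comparing with \eqref{eq:key}, we obtain
\begin{equation}\label{eq:mass}
\sum_{z\in F_\eps}\min_{y\in\cC}\,\pi_N(z+y)\lambda_y(z+y)\ge\frac1{2K}.
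\end{equation}

It remains to let $N\to\infty$. By Lemma~\ref{lem:copies} with $N=\infty$, $X$ is irreducible on $\Gamma$ and $\Lambda\ge1$ there. Thus $0\le\pi_N\le1$, and a subsequence of $(\pi_N)$ converges pointwise to some $\pi$. Since $F_\eps$ is finite, \eqref{eq:mass} shows that $\pi\ne0$. Fatou's lemma gives $\sum_x\pi(x)\Lambda(x)\le1$, so $\pi$ and $\pi\overline\lambda$ are summable.

Finally, fix $x\in\Gamma$. Once $N\ge x!$, every copy containing $x$ is retained, so $X^N$ and $X$ have the same rates into and out of $x$. Since $\Gamma_N$ is closed for $X^N$, the measure $\pi_N$ is stationary for $X^N$ on all of $\Gamma$, and so it satisfies \eqref{eq:balance} at $x$. That equation has at most $|\cR|$ nonzero rates on its right side, so it passes to the limit. Lemma~\ref{lem:standard} now applies to $\pi$.
\end{proof}

\subsection{The structural condition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
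By Theorem~\ref{thm:criterion}, it suffices to show that each $F_\eps$ is finite. Suppose instead that there are $z_n\in F_\eps$ with $|z_n|\to\infty$, and put $t_n=\Lambda(z_n)$. We have $t_n\ge\lambda_{k_iS_i}(z_n)\ge z_{n,i}-k_i$ for every $i$, so $t_n\to\infty$. By the monotonicity of $\Lambda$ and the definition of $F_\eps$,
\begin{equation}\label{eq:sandwich}
\lambda_y(z_n)\le t_n\le\eps^{-1}\lambda_y(z_n+y)\qquad\text{for all }y\in\cC.
\end{equation}
For $y=k_iS_i$ the upper bound gives $\eps t_n\le(z_{n,i}+k_i)^{k_i}$, so \emph{every} coordinate of $z_n$ tends to infinity. Therefore $\lambda_y(z_n)$ and $\lambda_y(z_n+y)$ are both asymptotic to $\prod_iz_{n,i}^{y_i}$, and \eqref{eq:sandwich} yields
\[
\lim_{n\to\infty}\sum_{i=1}^dy_i\,\frac{\ln z_{n,i}}{\ln t_n}=1\qquad\text{for all }y\in\cC.
\]
The choice $y=k_iS_i$ shows that $\ln z_{n,i}/\ln t_n\to1/k_i$. Hence $\sum_iy_i/k_i=1$ for all $y\in\cC$. Every reaction then conserves $\sum_ix_i/k_i$, so $\Gamma$ is finite. This is impossible, since $z_n+\cC\subset\Gamma$ and $|z_n|\to\infty$.
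\end{proof}

\end{document}
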